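\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Rees}{\mathrm{Rees}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\me}{\widetilde{\alpha}}

\title{On singular Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp lower bound for the global log canonical threshold of every Fano complete intersection of index $r\geqslant 2$ with canonical singularities. The bound depends only on $r$ and on the minimal exponents of the singular points. In particular, the threshold equals $1/r$ when the singularities are $1$-Du Bois outside a set of dimension at most $r-3$.
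\end{abstract}

\maketitle

\section{Introduction.}

Let $X$ be a complex Fano variety with log terminal singularities.

\begin{definition}
The global log canonical threshold $\lct(X)$ is the supremum of the numbers $\lambda$ such that $(X,\lambda D)$ is log canonical for all effective $\Q$-divisors $D\sim_{\Q}-K_X$.
\end{definition}

For smooth $X$ this is Tian's $\alpha$-invariant (see Demailly's appendix to \cite{CS}).

\begin{example}
\label{example:smooth}
If $X\subset\PP^N$ is a smooth hypersurface of degree $d<N$, then $\lct(X)=1/(N+1-d)$ (see \cite{CS}). The proof combines Nadel vanishing with Pukhlikov's bound for the multiplicity of a divisor along a curve.
\end{example}

\begin{example}
\label{example:cubics}
Cheltsov \cite{Ch} found $\lct(X)$ for all singular cubic surfaces with canonical singularities. It is determined by the types of the singular points, and ranges from $2/3$ for a single point $\mathbb{A}_1$ to $1/6$ for a point $\mathbb{E}_6$. Other Gorenstein del Pezzo surfaces are treated in \cite{PW} and \cite{CK}.
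\end{example}

The proofs in Example~\ref{example:cubics} go through a classification. In higher dimensions there are many estimates in index one, mostly for smooth or quasismooth varieties (see \cite{EP}, \cite{Zh}, \cite{ST}). We ask which local invariant controls the global threshold of a singular variety when there is no classification, and we give an answer for complete intersections.

Give the ring $T=\C[x_0,\ldots,x_N]$ a grading with $\deg(x_i)=a_i>0$. Let $f_1,\ldots,f_c$ be a homogeneous regular sequence of degrees $d_1,\ldots,d_c$, where $1\leqslant c<N$. Put
$$
R=T\big/\big(f_1,\ldots,f_c\big),\quad Y=\Spec(R),\quad X=\mathrm{Proj}(R),\quad r=\sum_{i=0}^N a_i-\sum_{j=1}^c d_j.
$$
We always assume that $\C^*$ acts freely on $Y\setminus 0$. This holds for all complete intersections in $\PP^N$ and for all smooth well-formed weighted complete intersections (see \cite{Di}). Then $H=\OO_X(1)$ is an ample line bundle, and $-K_X\sim rH$.

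Let $\me_P(X)$ be the minimal exponent of $X$ at a point $P$ (see \cite{Sa}, \cite{CDMO}). For a hypersurface, it is minus the largest root of the reduced Bernstein--Sato polynomial.

\begin{example}
We have $\me_P(X)=\infty$ if $P$ is a smooth point. The inequality $\me_P(X)>c$ means that $P$ is a canonical singularity, and $\me_P(X)\geqslant c+1$ means that it is $1$-Du Bois (see \cite{CDMO}, \cite{CDM}). If $P$ is an ordinary double point of dimension $n$, then $\me_P(X)=c+(n-1)/2$.
\end{example}

The following theorem is proved in Section~\ref{section:main}. We put $\dim(\varnothing)=-1$.

\begin{theorem}
\label{theorem:main}
Suppose that $X$ has canonical singularities and $r\geqslant 2$. Let $\Sigma\subset X$ be a closed subset with $\dim(\Sigma)\leqslant r-3$, and let $\beta\in(0,1]$ be a rational number such that $\me_P(X)\geqslant c+\beta$ for every $P\in X\setminus\Sigma$. Then
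$$
\lct(X)\geqslant\frac{\beta}{r}.
$$
\end{theorem}

The theorem applies to every such $X$ with $\Sigma=\varnothing$ and $\beta=\min\{1,\me(X)-c\}$, where $\me(X)=\min_P\me_P(X)$. The dimension, the codimension and the degrees are arbitrary. A member of $|H|$ gives $\lct(X)\leqslant 1/r$, so we obtain exact values.

\begin{corollary}
\label{corollary:exact}
Suppose that $X$ has canonical singularities, $r\geqslant 2$ and $|H|\ne\varnothing$. Then $\lct(X)=1/r$ in each of the following cases:
\begin{itemize}
\item the singularities of $X$ are $1$-Du Bois, for instance $X$ is nodal and $\dim(X)\geqslant 3$;
\item $\dim(\mathrm{Sing}(X))\leqslant r-3$, for instance the singularities are isolated and $r\geqslant 3$.
\end{itemize}
\end{corollary}

This covers all smooth well-formed Fano weighted complete intersections with $r\geqslant 2$, since they have $|H|\ne\varnothing$ by \cite{PST}. The next two examples show that Theorem~\ref{theorem:main} is sharp.

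\begin{example}
Let $X\subset\PP^N$ be given by $x_1\cdots x_k=x_0^k$, where $2\leqslant k<N$. Then $\me(X)=1+1/k$ by Remark~\ref{remark:exponent}. The hyperplane $x_1=0$ cuts out a prime divisor with multiplicity $k$. Thus $\lct(X)=1/(kr)$, so the bound is attained in every degree and every index. For $k=2$ we have $\dim(\mathrm{Sing}(X))=r-2$, so the condition on $\Sigma$ cannot be weakened.
\end{example}

\begin{example}
Let $X\subset\PP^4$ be given by $x_0x_1(x_0+x_1)=x_4Q$, where $Q$ is a general quadratic form. It has two singular points, both of minimal exponent $5/3$. The hyperplane $x_4=0$ cuts out three planes through a line. Thus $\lct(X)=1/3$.
\end{example}

Smooth cubic surfaces show that Theorem~\ref{theorem:main} fails for $r=1$. It becomes true if the vertex of the cone $Y$ is counted among the singular points.

\begin{corollary}
\label{corollary:index-one}
If $X$ has canonical singularities and $r=1$, then $\lct(X)\geqslant\min\{1,\me(Y)-c\}$.
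\end{corollary}

In Section~\ref{section:delta} we use the same method to bound the stability threshold $\delta(X)$ (see \cite{BJ}).

\begin{theorem}
\label{theorem:delta}
In the assumptions of Theorem~\ref{theorem:main}, suppose that $X\subset\PP^N$. Put $n=\dim(X)$ and $e=\sum_{j=1}^c(1-1/d_j)$. Then
$$
\delta(X)\geqslant\frac{1}{r}\min\left\{r-2-\dim(\Sigma),\ \frac{(n+1)\beta}{\beta+e}\right\}.
$$
\end{theorem}

These bounds do not give K\"ahler--Einstein metrics. In particular, we do not prove the conjecture that every smooth Fano complete intersection has one (see \cite{CDG}).

On $\PP^N$, one bounds the order of vanishing of a polynomial by differentiating it. We show that this can be done on $X$, provided that the polynomial is extended to the ambient space in the right way. The minimal exponent gives good extensions locally. The condition on the index lets us glue them by Hartogs' theorem on a degeneration of $Y$.

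Several ingredients have known sources. Section~\ref{section:derivatives} adapts the comparison of Jacobian and multiplier ideals in \cite{ELSV}. Degenerations like the one in Section~\ref{section:degenerations} are standard in K-stability (see \cite{LX}). The proof of Lemma~\ref{lemma:level} is modelled on Langton's argument \cite{Lan}. Minimal exponents were used for GIT stability of hypersurfaces by Park \cite{Pa}.

\section{Basic tools.}

Let $Z$ be a complete intersection $\{f_1=\cdots=f_c=0\}$ in a smooth variety $W$.

\begin{remark}
\label{remark:exponent}
We use the following properties of minimal exponents.
\begin{itemize}
\item The number $\me(Z)$ is the minimal exponent of the function $\sum\xi_jf_j$ on $W\times(\C^c\setminus 0)$ (Theorem~1.1 in \cite{CDMO}).
\item The function $P\mapsto\me_P(Z)$ is lower semicontinuous. It does not increase under restriction to a smooth hypersurface that contains no component of $Z$ (Theorem~1.2 in \cite{CDMO}). It is preserved by smooth pullback.
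\item For functions in disjoint sets of variables, we have $\me(f+g)=\me(f)+\me(g)$ at a common zero (Theorem~0.8 in \cite{Sa}). Also $\me(y^m)=1/m$ for $m\geqslant 2$.
\end{itemize}
\end{remark}

\begin{remark}
\label{remark:splitting}
Suppose that $\me(Z)>c+1$. Then $Z$ has $1$-rational singularities by Theorem~1.1 in \cite{CDM}. This means that $Z$ has rational singularities and $\Omega^1_Z\cong R\pi_{0*}\Omega^1_{Z_0}(\log F)$. Here $\pi_0\colon Z_0\to Z$ is a log resolution that is an isomorphism over the smooth locus, and $F$ is the reduced preimage of $\mathrm{Sing}(Z)$. Let $\pi\colon\widetilde{Z}\to Z$ be a resolution that factors through $Z_0$. The trace map for $\widetilde{Z}\to Z_0$ gives a morphism
$$
R\pi_*\Omega^1_{\widetilde{Z}}\longrightarrow R\pi_{0*}\Omega^1_{Z_0}\longrightarrow R\pi_{0*}\Omega^1_{Z_0}(\log F)\cong\Omega^1_Z,
$$
which is left inverse to the pullback of forms.
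\end{remark}

A log canonical place of a pair is a divisor over the variety whose log discrepancy is zero.

\begin{remark}
\label{remark:tie}
Suppose that $X$ is log terminal, and $(X,D)$ is log canonical but not Kawamata log terminal. On a log resolution, write the pullback of $H$ as the sum of an ample $\Q$-divisor and a divisor $F$ with general positive coefficients, supported on the exceptional divisors and the proper transform of $D$. Add to $F$ a general $\Q$-divisor in that ample class, and let $D'\sim_\Q H$ be the image of the sum. For small $\epsilon>0$ and a suitable $\epsilon'$ proportional to $\epsilon$, the pair $(X,(1-\epsilon)D+\epsilon'D')$ is log canonical and has exactly one log canonical place. It is also a log canonical place of $(X,D)$.
\end{remark}

By a divisorial valuation we mean $v=k\cdot\ord_E$ with $k$ a positive integer. Its log discrepancy $A(v)$ is $k$ times that of $E$. If $v$ is non-negative on a finitely generated domain $R$, we put
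$$
\Rees(v)=\bigoplus_{\lambda\in\mathbb{Z}}\big\{g\in R\ \big\vert\ v(g)\geqslant\lambda\big\}z^{-\lambda}\subset R\big[z,z^{-1}\big].
$$
Then $\Rees(v)/(z)=\gr_vR$. The grading of this ring by $\lambda$ is called the \emph{weight}.

\begin{remark}
\label{remark:Rees}
Suppose that $\Rees(v)$ is finitely generated. Then $z=0$ is a prime divisor on its spectrum, and its valuation is $\sum g_iz^i\mapsto\min_i(v(g_i)+i)$. Let $\Omega$ generate the canonical sheaf of $\Spec(R)$ near the generic point of the centre of $v$, where we assume that $\Spec(R)$ is normal. Then $\Omega\wedge dz$ vanishes along this divisor to order $A(v)$.
\end{remark}

\section{Normal derivatives.}
\label{section:derivatives}

Let $U$ be an irreducible open subset of a complete intersection $\{f'_1=\cdots=f'_c=0\}\subset\C^l$, and suppose that $\me(U)>c+1$. Let $v'$ be a divisorial valuation with centre on $U$, and put $A'=A(v')$. Let $\Gamma$ be a finite set of polynomials on $\C^l$ that do not vanish identically on $U$.

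\begin{lemma}
\label{lemma:derivatives}
There are derivations $\partial_1,\ldots,\partial_c\colon\C[\C^l]\to\C(U)$ with $\partial_j(f'_i)=\delta_{ij}$ such that
\begin{enumerate}
\item[(a)] for every polynomial $g$, each coefficient of the form $dg-\sum_j\partial_j(g)\,df'_j$ has value at least $v'(g)-A'$;
\item[(b)] for every $g\in\Gamma$, every $j$ and every point $P\in U$, there is $\psi\in\OO_{U,P}$ such that
$$
v'\big(\partial_j(g)-\psi\big)\geqslant v'(g)-A'.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $v'=\ord_E$. Take $\pi\colon\widetilde{U}\to U$ as in Remark~\ref{remark:splitting} such that $E$ is a divisor on $\widetilde{U}$, and the divisor of each $g\in\Gamma$ has simple normal crossing support. Put $K=K_{\widetilde{U}/U}$. Then $K$ is effective, its coefficient at $E$ is $A'-1$, and $R\pi_*\OO(K)=\OO_U$.

The conormal sequence of $U$ pulls back to an exact sequence
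\begin{equation}
\label{equation:conormal}
0\longrightarrow\OO_{\widetilde{U}}^{\,c}\xrightarrow{\ df'\ }\OO_{\widetilde{U}}^{\,l}\longrightarrow\pi^*\Omega^1_U\longrightarrow 0,
\end{equation}
because the first map is generically injective. Hence $\pi^!\Omega^1_U=\pi^*\Omega^1_U(K)$, and the direct image of this sheaf is $\Omega^1_U$. By Grothendieck duality, the left inverse from Remark~\ref{remark:splitting} corresponds to a map
$$
\tau\colon\Omega^1_{\widetilde{U}}\longrightarrow\pi^*\Omega^1_U(K)
$$
such that $\tau(dg)=dg$ for every regular function $g$ on $U$.

Over the local ring of $E$, lift $\tau$ to a map $\widetilde{\tau}\colon\Omega^1_{\widetilde{U},E}\to\OO(K)_E^{\,l}$. For a polynomial $g$, define $\partial_j(g)$ by
$$
dg-\widetilde{\tau}\big(d(g\vert_U)\big)=\sum_{j=1}^c\partial_j(g)\,df'_j.
$$
These maps are derivations, and $\partial_j(f'_i)=\delta_{ij}$. The form $d(g\vert_U)$ vanishes along $E$ to order at least $v'(g)-1$, which gives (a).

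Take $g\in\Gamma$. Let $Z$ be its divisor on $\widetilde{U}$, and put $\mathcal{M}=\OO(K-Z+Z_{\mathrm{red}})$. Since $Z-Z_{\mathrm{red}}=\lfloor(1-\epsilon)Z\rfloor$, local vanishing gives $R^1\pi_*\mathcal{M}=0$ (see \cite{Laz}). The form $dg$ is a section of $\Omega^1_{\widetilde{U}}(-Z+Z_{\mathrm{red}})$, so $\tau$ sends it to a section $\sigma$ of $\pi^*\Omega^1_U\otimes\mathcal{M}$.

By (\ref{equation:conormal}), over an affine neighbourhood of $P$ the section $\sigma$ lifts to a section $\omega$ of $\mathcal{M}^l$. Its coefficients are regular functions, because $\pi_*\mathcal{M}\subset\OO_U$, and its image in $\Omega^1_U$ is $dg$. Thus $dg-\omega=\sum\psi_j\,df'_j$ with $\psi_j\in\OO_{U,P}$, and
$$
\omega-\widetilde{\tau}\big(d(g\vert_U)\big)=\sum_{j=1}^c\big(\partial_j(g)-\psi_j\big)df'_j.
$$
Both terms on the left lie in $\mathcal{M}_E^l$ and lift $\sigma$. So (\ref{equation:conormal}) gives $\partial_j(g)-\psi_j\in\mathcal{M}_E$, which implies (b).
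\end{proof}

\section{Degenerations.}
\label{section:degenerations}

From now on we keep the assumptions of Theorem~\ref{theorem:main}. Let $D\sim_\Q\gamma H$ be an effective $\Q$-divisor on $X$ such that $(X,D)$ is log canonical with exactly one log canonical place $E$, and
\begin{equation}
\label{equation:gamma}
\gamma<r-2-\dim(\Sigma).
\end{equation}

The cone $Y$ is normal and log terminal, and $R=\bigoplus_mH^0(X,mH)$. The residue form $\Omega$ generates the canonical sheaf of $Y$. Let $v$ be the valuation on $R$ whose value at an element is the least order along $E$ of its homogeneous components. Put $A=A(v)$. This is also the log discrepancy of $E$ over $X$. Write the cone over $D$ as $\Delta=\kappa\cdot\mathrm{div}(g_0)$, where $g_0\in R$ is homogeneous. Then
\begin{equation}
\label{equation:g0}
\gamma=\kappa\deg(g_0),\qquad A=\kappa\, v(g_0).
\end{equation}

Let $V$ be the total space of $\OO_X(-1)$. The morphism $V\to Y$ contracts the zero section $X_\infty$, whose log discrepancy with respect to $(Y,\Delta)$ is $r-\gamma>0$. Let $\Delta_V$ be the pullback of $D$. The pair $(V,\Delta_V+X_\infty)$ is log canonical, since it is locally the product of $(X,D)$ and $(\C,0)$. It follows that $(Y,\Delta)$ is log canonical, and $v$ is its only log canonical place.

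Choose $M>0$ such that $|MH|$ has no base points, and let $\mathfrak{b}\subset R$ be the ideal generated by $R_M$. Then $v(\mathfrak{b})=0$ and $\mathfrak{b}\OO_V=\OO(-MX_\infty)$. Hence $(Y,\Delta+\mathfrak{b}^{(r-\gamma)/M})$ is log canonical.

For small $\epsilon>0$, the pair $(Y,(1-\epsilon)\Delta)$ is Kawamata log terminal and the log discrepancy of $v$ is less than one. So $\Rees(v)$ is finitely generated by \cite{BCHM}. Put $\mathcal{Y}=\Spec(\Rees(v))$ and $Y_0=\Spec(\gr_vR)$. The ring $\gr_vR$ is graded both by degree and by weight. The projection of $R$ to the weight zero part defines a morphism $Y_0\to Y$.

\begin{lemma}
\label{lemma:Y0}
The variety $Y_0$ has canonical singularities, and its canonical sheaf is generated by a form $\Omega_0$ of weight $A$. The pair $(Y_0,\mathfrak{b}^{(r-\gamma)/M})$ is log canonical.
\end{lemma}

\begin{proof}
The variety $\mathcal{Y}$ is normal, and the morphism $\mathcal{Y}\to Y\times\C$ is an isomorphism outside $Y_0$. By Remark~\ref{remark:Rees}, the form $z^{-A}\Omega\wedge dz$ generates the canonical sheaf of $\mathcal{Y}$. Put $\Delta_{\mathcal{Y}}=\kappa\cdot\mathrm{div}(z^{-v(g_0)}g_0)$. By (\ref{equation:g0}), the pair $(\mathcal{Y},Y_0+\Delta_{\mathcal{Y}})$ is the crepant pullback of the log canonical pair
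$$
\big(Y\times\C,\ \Delta\times\C+Y\times 0\big).
$$
The log canonical places of the latter are the monomial valuations that restrict to $av$ on $R$ and take the value $b$ at $z$. Such a valuation takes the value $(a-b)A$ on $\Delta_{\mathcal{Y}}$. So $Y_0$ is the only log canonical place of $(\mathcal{Y},Y_0)$.

By adjunction, the variety $Y_0$ is normal and log terminal (see \cite{KM}). Its canonical sheaf is generated by the residue of $z^{-A}\Omega\wedge dz/z$. Finally, the pair on $Y\times\C$ stays log canonical when we add $\mathfrak{b}^{(r-\gamma)/M}$. The last assertion follows by pulling back and restricting to $Y_0$.
\end{proof}

\begin{lemma}
\label{lemma:fields}
A non-zero derivation of $\gr_vR$ of weight $k$ satisfies $k\geqslant -A$.
\end{lemma}

\begin{proof}
Contracting the derivation with $\Omega_0$, we get a non-zero form $\omega$ of weight $A+k$ on the smooth locus $Y_0^{\circ}$. It extends to a resolution of $Y_0$ by Theorem~1.4 in \cite{GKKP}.

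The weights are non-negative, so the corresponding action of $\C^*$ extends to a morphism $\C\times Y_0^\circ\to Y_0$. This morphism lifts to the resolution outside a subset of codimension two. Hence the pullback of $\omega$ is regular on $\C\times Y_0^\circ$. Its restriction to $s\times Y_0^\circ$ is $s^{A+k}\omega$ for $s\neq 0$, so $A+k\geqslant 0$.
\end{proof}

Let $\widehat{\Sigma}\subset Y$ be the cone over $\Sigma$. If $\Sigma=\varnothing$, it is the vertex.

\begin{lemma}
\label{lemma:depth}
There are homogeneous polynomials $s_1,s_2\in T$ that vanish on $\widehat{\Sigma}$ and whose pullbacks to $Y_0$ form a regular sequence.
\end{lemma}

\begin{proof}
Consider a component of the fibre of $Y_0\to Y$ over the vertex, and let $h$ be its codimension. Then $h\geqslant 1$, because $v(\mathfrak{b})=0$. We claim that $h\geqslant r-\gamma$.

Take a resolution $\mu\colon\widetilde{Y}_0\to Y_0$ such that $\widetilde{Y}_0\to Y$ lifts to $V$, and let $F$ be the pullback of $X_\infty$. Then $\mathfrak{b}\OO_{\widetilde{Y}_0}=\OO(-MF)$, so $-F$ is $\mu$-nef. Localize $Y_0$ at the generic point of the component. Put $K=K_{\widetilde{Y}_0/Y_0}$ and $J_k=\mu_*\OO(K-kF)$ for integers $k\geqslant 0$. The higher direct images vanish by the Kawamata--Viehweg theorem. Therefore
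$$
\mathrm{length}\big(J_k/J_{k+1}\big)=\chi\big(\OO_F(K-kF)\big)
$$
is a polynomial in $k$ of degree at most $h-1$. By Lemma~\ref{lemma:Y0}, we have $J_k=\OO$ for $k<r-\gamma$. If $h<r-\gamma$, the polynomial vanishes at $0,\ldots,h-1$. Then $J_k=\OO$ for all $k$, which is absurd. The claim follows.

Every component of the preimage of $\widehat{\Sigma}$ is a cone for the grading by degree, so it meets the fibre over the vertex. Its codimension is therefore at least $r-\gamma-\dim(\Sigma)-1$, which exceeds one by (\ref{equation:gamma}). Since $Y_0$ is Cohen--Macaulay, prime avoidance gives $s_1$ and $s_2$.
\end{proof}

\section{Main result.}
\label{section:main}

We keep the notation of Section~\ref{section:degenerations}. Replacing $v$ by a multiple scales all weights and the number $A$ by the same factor. We do this without comment when a rational weight has to be an integer.

Choose homogeneous elements $g_1,\ldots,g_q\in R$ of positive degree whose initial forms generate $\gr_vR$. Give a variable $u_i$ the degree of $g_i$ and the weight $v(g_i)$. Let $\rho_1,\rho_2,\ldots$ be finitely many bihomogeneous generators of the kernel of $\C[u_1,\ldots,u_q]\to\gr_vR$. Let $\mathcal{B}$ be a set of monomials that maps to a basis of $\gr_vR$.

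A \emph{lift} is a choice of homogeneous preimages $\widetilde{g}_i\in T$ of the elements $g_i$. For any lift, the products $b(\widetilde{g})f^\nu$ with $b\in\mathcal{B}$ and $\nu\in\mathbb{Z}_{\geqslant 0}^c$ form a basis of $T$, because $f_1,\ldots,f_c$ is a regular sequence. Expand each $\rho_k(\widetilde{g})$ in this basis. The terms with $\nu=0$ have $\wt(b)>\wt(\rho_k)$.

\begin{definition}
The \emph{level} of the lift is the least $t\geqslant 0$ such that
$$
\wt(b)+t|\nu|\geqslant\wt(\rho_k)
$$
for every $k$ and every term $b(\widetilde{g})f^\nu$ that occurs in $\rho_k(\widetilde{g})$.
\end{definition}

Fix a lift and a positive rational number $t$ that is at least its level. For $g\in T$, let $w(g)$ be the minimum of $\wt(b)+t|\nu|$ over the terms in the expansion of $g$.

\begin{lemma}
\label{lemma:w}
The function $w$ is a valuation. The ring $G=\gr_wT$ is generated by the initial forms of the $\widetilde{g}_i$ and $f_j$. The ring $\Rees(w)$ is finitely generated and free over $\C[\phi_1,\ldots,\phi_c,z]$, where $\phi_j=z^{-t}f_j$, and $\Rees(w)/(\phi)=\Rees(v)$.
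\end{lemma}

\begin{proof}
Give a monomial in the $\widetilde{g}_i$ and $f_j$ its formal weight, in which $f_j$ counts as $t$. Using the relations $\rho_k$, we can write it as a combination of basis elements of the same formal weight, monomials of larger formal weight, and monomials of the same formal weight with more factors $f_j$. There are finitely many monomials in each degree, so this rewriting stops. Thus $w$ of a monomial is at least its formal weight.

It follows that the filtration defined by $w$ is multiplicative and generated by the $\widetilde{g}_i$ and $f_j$. The assertions about $\Rees(w)$ can now be read off from the basis. In particular, the $\phi_j$ form a homogeneous regular sequence in $G$ with quotient $\gr_vR$. So $G$ is a domain, and $w$ is a valuation.
\end{proof}

We now add variables in order to apply Lemma~\ref{lemma:derivatives}. Choose integers $p\geqslant c+2$ and $m\geqslant 2$ with
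\begin{equation}
\label{equation:pm}
\frac{p-c+1}{m}>1-\beta.
\end{equation}
The ratio $p/m$ can be taken arbitrarily close to $1-\beta$. Take linear forms $\ell_1,\ldots,\ell_p$ on $\C^c$ such that any $c$ of them are independent, and define $h_j\in\C[y_1,\ldots,y_p]$ by
$$
\sum_{j=1}^c\xi_jh_j(y)=\sum_{k=1}^p\ell_k(\xi)\,y_k^m.
$$
The equations $h_j=0$ define the cone over a smooth connected complete intersection. So $\C[y]$ is free over $\C[h]$, and the fibres of $h\colon\C^p\to\C^c$ are geometrically integral. Put
$$
f'_j=f_j-h_j,\qquad R'=T[y]\big/\big(f'_1,\ldots,f'_c\big),\qquad Y'=\Spec(R').
$$

Give each $y_k$ the weight $t/m$. A homogeneous basis of $\C[y]$ over $\C[h]$ is a basis of $R'$ over $T$. It consists of $1$ and of elements of positive weight. Use this basis to extend $w$ to a function $v'$ on $R'$. The associated graded ring is
$$
G'=G\otimes_{\C[\phi]}\C[y],\qquad \phi_j\mapsto h_j.
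$$
It is free over the domain $G$ with integral generic fibre, so it is a domain. Thus $v'$ is a valuation that extends $w$. The ring $\Rees(v')$ is obtained from $\Rees(w)$ by the same base change, with variables $y'_k=z^{-t/m}y_k$. It is finitely generated, so $v'$ is divisorial. Moreover, it is flat over $\C[y',z]$, and
\begin{equation}
\label{equation:restriction}
\Rees(v')\big/\big(y'\big)=\Rees(v).
\end{equation}

Let $U\subset Y'$ be the open subset where the minimal exponent exceeds $c+1$.

\begin{lemma}
\label{lemma:suspension}
The set $U$ contains $(Y\setminus\widehat{\Sigma})\times 0$. The valuation $v'$ has a centre on $U$, and its log discrepancy is $A'=A+pt/m$.
\end{lemma}

\begin{proof}
Take $x\in Y\setminus\widehat{\Sigma}$ and $\xi\ne 0$. Consider the function $\sum\xi_jf'_j$ near $(x,0,\xi)$. At most $c-1$ of the forms $\ell_k$ vanish at $\xi$. Set the corresponding variables $y_k$ equal to zero, and rescale the others by $m$-th roots of $-\ell_k$. We obtain the sum of $\sum\xi_jf_j$ and at least $p-c+1$ powers $y_k^m$. By Remark~\ref{remark:exponent} and (\ref{equation:pm}), the minimal exponent of $\sum\xi_jf'_j$ at $(x,0,\xi)$ exceeds $c+1$. This condition is open and invariant under scaling of $\xi$. So it holds for all $\xi\neq 0$ over a neighbourhood of $(x,0)$, and $(x,0)\in U$.

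The $y_k$ have positive weight, so the centre of $v'$ lies in $Y\times 0$. It meets $U$, because $v'(s_1)=0$.

The morphism $(y',z)\colon\Spec(\Rees(v'))\to\C^p\times\C$ is flat with central fibre $Y_0$. So it is smooth at the generic point of $Y_0$. Let $\Omega'$ be the relative residue form of $Y'\to\C^p$. It generates the relative canonical sheaf where $z\ne 0$. Hence near that generic point it is $z^k$ times a generator, for some $k$. Restricting to $y'=0$ and using (\ref{equation:restriction}) and Remark~\ref{remark:Rees}, we get $k=A$. Thus $\Omega'\wedge dy_1\wedge\cdots\wedge dy_p\wedge dz$ vanishes along $z=0$ to order $A+pt/m$. Now apply Remark~\ref{remark:Rees} to $v'$.
\end{proof}

The next lemma is the passage from local to global.

\begin{lemma}
\label{lemma:Hartogs}
Take $\varphi\in\C(Y')$ and $\lambda\in\mathbb{Z}$. Suppose that for every $P\in U$ there is $\psi\in\OO_{U,P}$ with $v'(\varphi-\psi)\geqslant\lambda$. Then there is $\psi\in R'$ with $v'(\varphi-\psi)\geqslant\lambda$.
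\end{lemma}

\begin{proof}
By Lemmas~\ref{lemma:depth} and \ref{lemma:w}, the sequence $\phi_1,\ldots,\phi_c,s_1,s_2$ is regular in $G$. Its members are homogeneous of positive degree, so they can be permuted. Hence $s_1,s_2$ is a regular sequence in $G$, and also in $G'$.

Suppose that $v'(\varphi)<\lambda$. Take a point of $\Spec(G')$ at which $s_1$ or $s_2$ does not vanish. Its image $P\in Y'$ lies in the centre of $v'$, and $P\in U$ by Lemma~\ref{lemma:suspension}. So $\varphi$ has the same initial form as a quotient $\psi_1/\psi_2$ with $\psi_i\in R'$ and $\psi_2(P)\ne 0$. The initial form of $\psi_2$ has weight zero and is invertible at the chosen point. Thus the initial form of $\varphi$ is regular outside $\{s_1=s_2=0\}$, and so it belongs to $G'$.

Subtracting from $\varphi$ an element of $R'$ with this initial form, we increase $v'(\varphi)$ and preserve the hypothesis. After finitely many steps we reach $v'(\varphi)\geqslant\lambda$.
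\end{proof}

\begin{lemma}
\label{lemma:level}
There is a lift of level at most $A/\beta$.
\end{lemma}

\begin{proof}
Suppose that there is none. A level greater than $A/\beta$ has the form $(\wt(\rho_k)-\wt(b))/|\nu|$, where the numerator and the denominator are bounded positive integers. So there is a lift of least level $t>A/\beta$. We apply the above constructions to this lift and this $t$. Since $1-\beta<1-A/t$, we can choose $p$ and $m$ such that $A'<t$.

We first show that $G$ has no non-zero derivation $\eta$ of weight less than $-t$. Such a derivation kills every $\phi_j$, since $G$ has no negative weights. Take the largest $k$ such that $\eta(G)\subset(\phi)^k$. Then $\eta$ induces a non-zero derivation from $\gr_vR$ to the free $\gr_vR$-module $(\phi)^k/(\phi)^{k+1}$. One of its components is a non-zero derivation of $\gr_vR$ of weight less than $-t<-A$. This contradicts Lemma~\ref{lemma:fields}.

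Apply Lemma~\ref{lemma:derivatives}, where $\Gamma$ consists of all $\widetilde{g}_i$, $f_i$ and $y_k$. Since $t/m\leqslant A'$, part (b) gives $v'(\partial_j(y_k))\geqslant t/m-A'$. We have
$$
\partial_j(f_i)-\delta_{ij}=\sum_{k=1}^p\frac{\partial h_i}{\partial y_k}\,\partial_j(y_k),
$$
and the value of the right-hand side is at least $t-A'>0$.

Let $t_j$ be the maximum of $w(g)-v'(\partial_j(g))$, where $g$ runs through the $\widetilde{g}_i$ and $f_i$. Taking $g=f_j$, we see that $t_j\geqslant t$. By the Leibniz rule, we have $v'(\partial_j(g))\geqslant w(g)-t_j$ for all $g\in T$. So $\partial_j$ induces a non-zero derivation $\eta_j$ of weight $-t_j$ from $G$ to the field of fractions of $G'$. Since $t_j>A'$, Lemmas~\ref{lemma:derivatives}(b) and \ref{lemma:Hartogs} show that $\eta_j$ sends the generators of $G$ into $G'$. Hence $\eta_j(G)\subset G'$.

Expand $\eta_j$ in the basis of $G'$ over $G$. The coefficient of a basis element of weight $k$ is a derivation of $G$ of weight $-t_j-k$. By what we showed above, $t_j=t$ and only the basis element $1$ occurs. Thus $\eta_j$ is a derivation of $G$ of weight $-t$, and $\eta_j(\phi_i)=\delta_{ij}$. These properties persist when we replace $\eta_j$ by its component of degree $-d_j$.

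The derivations $\eta_j$ are locally nilpotent, because their weight is negative. They commute, because their commutators have weight $-2t$. By Taylor's formula, we have $G=G_0[\phi_1,\ldots,\phi_c]$, where $G_0$ is their common kernel. The bigraded subring $G_0$ maps isomorphically onto $\gr_vR$.

Adding to each $\widetilde{g}_i$ a suitable element of the ideal $(f_1,\ldots,f_c)$, we obtain a new lift $\widehat{g}_i$ with $w(\widehat{g}_i)=v(g_i)$ whose initial forms lie in $G_0$. These initial forms satisfy the relations $\rho_k$. So $w(\rho_k(\widehat{g}))>\wt(\rho_k)$. The initial forms of the products $b(\widehat{g})f^\nu$ form a basis of $G$. Hence every term of $\rho_k(\widehat{g})$ satisfies $\wt(b)+t|\nu|>\wt(\rho_k)$. The new lift has level less than $t$, which is a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:slope}
Every non-zero homogeneous $g\in R$ satisfies $v(g)\leqslant\deg(g)A/\beta$.
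\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:level}, we may take $t=A/\beta$. Then $A'$ tends to $A/\beta$ as $p/m$ tends to $1-\beta$. So it is enough to prove that $v(g)\leqslant\deg(g)A'$. We use induction on $\deg(g)$, the case of degree zero being clear.

Suppose that $\deg(g)>0$. Expanding $g$ in the basis $b(g_1,\ldots,g_q)$ of $R$, we find a homogeneous preimage $\widetilde{g}\in T$ with $w(\widetilde{g})=v(g)$. Apply Lemma~\ref{lemma:derivatives} with $\Gamma=\{\widetilde{g}\}$. By Lemma~\ref{lemma:Hartogs}, there are $\psi_j\in R'$ with $v'(\partial_j(\widetilde{g})-\psi_j)\geqslant v(g)-A'$. By Lemma~\ref{lemma:derivatives}(a), each of the elements
$$
\frac{\partial\widetilde{g}}{\partial x_i}-\sum_{j=1}^c\psi_j\frac{\partial f_j}{\partial x_i}\in R'
$$
has value at least $v(g)-A'$. Let $\theta_i\in R$ be its restriction to $y=0$. Then $v(\theta_i)\geqslant v(g)-A'$ by (\ref{equation:restriction}). Euler's formula gives
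$$
\sum_{i=0}^Na_ix_i\theta_i=\deg(g)\,g
$$
in $R$. So some $\theta_i$ has a non-zero homogeneous component $g'$ of degree $\deg(g)-a_i$. We have $v(g')\geqslant v(\theta_i)$. By induction, $v(g)\leqslant v(g')+A'\leqslant\deg(g)A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Suppose that $\lct(X)<\beta/r$. By Remark~\ref{remark:tie}, there is an effective $D\sim_\Q\gamma H$ with $\gamma<\beta$ such that $(X,D)$ is log canonical with exactly one log canonical place. The inequality (\ref{equation:gamma}) holds, because $\gamma<1\leqslant r-2-\dim(\Sigma)$. Now (\ref{equation:g0}) and Lemma~\ref{lemma:slope} give
$$
A=\kappa\,v(g_0)\leqslant\gamma A/\beta<A,
$$
which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:index-one}]
The same equations define the projective cone $\overline{X}\subset\PP(a_0,\ldots,a_N,1)$ over $X$. It has canonical singularities and index two, and $\me(\overline{X})\geqslant\me(Y)$. Put $\beta=\min\{1,\me(Y)-c\}$. Let $D\sim_\Q H$ be an effective $\Q$-divisor on $X$, and let $\overline{D}$ be the cone over it. The pair $(\overline{X},\beta\overline{D})$ is log canonical by Theorem~\ref{theorem:main}. Hence so is $(X,\beta D)$.
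\end{proof}

\section{Stability thresholds.}
\label{section:delta}

Suppose that all $a_i$ are equal to one. For a valuation $v$ on a graded ring, take a basis of the degree $k$ part that is compatible with the filtration defined by $v$. Let $S(v)$ be the limit, as $k\to\infty$, of the average of $v/k$ over this basis.

\begin{proof}[Proof of Theorem~\ref{theorem:delta}]
We may assume that there is a number $\gamma_0$ with $r\delta(X)<\gamma_0<r-2-\dim(\Sigma)$. Take $\epsilon>0$. By \cite{BJ}, there is a basis type divisor $D_0\sim_\Q H$ whose log canonical threshold is less than $\gamma_0$, and such that $\ord_F(D_0)\leqslant(1+\epsilon)S(\ord_F)$ for all divisors $F$ over $X$. By Remark~\ref{remark:tie}, some divisor $E$ that computes this threshold satisfies the assumptions of Section~\ref{section:degenerations}. For the corresponding valuation $v$, we have
$$
A\leqslant\gamma_0(1+\epsilon)S(v).
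$$

By Lemma~\ref{lemma:level}, we can define $w$ with $t=A/\beta$. It is a homogeneous valuation on $T$ with $\min_iw(x_i)=0$, so it comes from a divisorial valuation on $\PP^N$. The computation at the end of the proof of Lemma~\ref{lemma:suspension}, with $\phi$ in place of $y'$, shows that $A(w)=A+ct$.

Consider the basis elements $b(\widetilde{g})f^\nu$ of degree $k$. Since $\dim R_l$ grows like $l^n$, the average of $\deg(b)/k$ tends to $(n+1)/(N+1)$, and the average of $d_j\nu_j/k$ tends to $1/(N+1)$. As $\delta(\PP^N)=1$, we get
$$
(n+1)S(v)+t\sum_{j=1}^c\frac{1}{d_j}=(N+1)S(w)\leqslant A+ct.
$$
Thus $(n+1)S(v)\leqslant A(1+e/\beta)$, and so $\gamma_0(1+\epsilon)\geqslant(n+1)\beta/(\beta+e)$. It remains to let $\epsilon$ tend to $0$ and $\gamma_0$ tend to $r\delta(X)$.
\end{proof}

\end{document}
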